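\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of the tight bounds for search\\ on indistinguishable items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hidden multi-set $S$ consists of $k$ integers from $[1,n]$, and a query compares an integer of our choice with a random element of $S$. Braverman and Oshri showed that recovering $S$ with constant or polynomially small error takes $\Theta(k^3\log n)$ queries when $k\le n$, and $\Theta(k^2n\log n)$ queries when $k\ge n$. We give a short proof of this theorem.

The lower bound compares two random instances that differ in one element, and the same argument covers every $k\ge3$ and $n\ge2$. The upper bound uses a multiplicative-weights search in the manner of Burnashev and Zigangirov (1974). For $k\ge 3$ the proof also gives the tight dependence on the error $\de$: the answer is $\Theta(k^2\min(k,n)\log(n/\de))$ for all $0<\de\le 1/4$.
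\end{abstract}

\section{Introduction}

This paper concerns the search for $k$ hidden integers by comparisons, when each comparison is made with a randomly chosen one of them and we are not told which. Braverman and Oshri \cite{BO} introduced the problem and determined its query complexity up to a constant factor. Our aim is a simpler proof of their theorem.

The original proof has several parts. For $k\le\sqrt n$, the lower bound comes from mutual information. For $k>\sqrt n$, it comes from a second family of instances, an estimate of posterior error probabilities, and the optional stopping theorem. The algorithm for $k\le n$ repeats each query $\Theta(k^2)$ times and uses the results to drive the backtracking walk of Feige, Raghavan, Peleg and Upfal \cite{FRPU} on a search tree extended by chains.

A closely related problem is to estimate a distribution function on $[1,n]$ to accuracy $\ve$ by threshold queries, which was studied by Meister and Nietert \cite{MN}. Okoroafor, Gupta, Kleinberg and Goh \cite{OGKG} obtained tight bounds for it at constant error probability. Their lower bound also has two stages: a bound on the information gained per query, and a strengthening that uses the product form of the posterior distribution.

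Finding one element of $S$ is a noisy binary search with monotone probabilities, as studied by Karp and Kleinberg \cite{KK} and by Gretta and Price \cite{GP}. Our algorithm adapts known ideas from this area. Querying at random on either side of a weighted median, and measuring progress by the odds against the correct answer, are both due to Burnashev and Zigangirov \cite{BZ}; see also Nowak \cite{Nowak}. We use a fair coin and a fixed small update, which makes the analysis a few lines long.

Our lower bound uses the clustered and padded instances of \cite{BO}. Changing one coordinate at a time is the idea of Assouad's method, and change of measure for adaptive sampling is standard in the bandit literature \cite{KCG}. For noisy queries to bits, Gu, Li and Xu \cite{GLX} obtain logarithmic factors from the number of neighbors of an input by a different argument. A change of measure on the event of reporting a given target appears, for noisy membership queries, in \cite[Appendix G]{MQ}. We claim no priority for these general tools.

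The main simplification is that the lower bound no longer splits into regimes. Section~\ref{sec:def} states the theorem. In Section~\ref{sec:lower} we choose a random pair of instances $S,S'$ that differ in one element, from a family in which every instance has $\Omega(n)$ such neighbors. When run on $S$, the algorithm does not know which element differs, so a query contributes only $O(1/(k^2\min(k,n)))$ to the expected log-likelihood ratio. When run on $S'$, its error probability is shared among all the neighbors, so it outputs $S$ with probability $O(\de/n)$. The expected log-likelihood ratio must therefore reach $\Omega(\log(n/\de))$. Section~\ref{sec:upper} gives the matching algorithms. The only outside results used are the inequalities of Jensen, Markov and Hoeffding.

\section{Problem definition}\label{sec:def}

Let $n\ge2$ and $k\ge1$, and write $[n]=\{1,\dots,n\}$. The input is a multi-set $S$ with elements $s_1\le\dots\le s_k$ in $[n]$. A query proceeds as follows:
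\begin{enumerate}
\item The algorithm names some $y\in[n]$.
\item An index $t\in[k]$ is drawn uniformly, independently of the past, and kept hidden.
\item The algorithm receives $A=1$ if $s_t\le y$, and $A=0$ otherwise.
\end{enumerate}
Thus $A=1$ with probability
\[
p_S(y)=\frac{|\{t:s_t\le y\}|}{k}.
\]
Algorithms may be adaptive and randomized. An algorithm has \emph{error} $\de$ if, on every input $S$, it outputs $S$ with probability at least $1-\de$.

\begin{theorem}[Braverman and Oshri {\cite[Theorem 1]{BO}}]\label{thm:main}
Fix $\beta>0$ and let $n^{-\beta}<\de<1/4$. The query complexity of recovering $S$ with error $\de$ is $\Theta(k^3\log n)$ for $k\le n$, and $\Theta(k^2n\log n)$ for $k\ge n$.
\end{theorem}

In this range $\log(n/\de)=\Theta(\log n)$. The theorem therefore follows from the lower bounds in Lemmas~\ref{lem:lower} and~\ref{lem:small} and the upper bounds in Lemma~\ref{lem:large} and Theorem~\ref{thm:alg}.

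\begin{remark}
The lower bounds hold for the expected number of queries, and the upper bounds hold on every run. For $k\ge3$ they match for all $0<\de\le1/4$, giving $\Theta(k^2\min(k,n)\log(n/\de))$ with absolute constants.
\end{remark}

\section{The lower bounds}\label{sec:lower}

The main argument needs room for one element to hide and one element on each side of it. This leaves the case $k\le2$, which is ordinary binary search.

\subsection{The case $k\ge3$: a random pair of neighbors}

\begin{lemma}\label{lem:lower}
Let $k\ge3$ and $0<\de\le1/4$. Every algorithm with error $\de$ makes $\Omega(k^2\min(k,n)\log(n/\de))$ queries in expectation on some input.
\end{lemma}

\begin{proof}
We may assume that the expected number of queries is finite on every input. We may also assume that $n$ is never queried, since that answer is always $1$.

\medskip\noindent\emph{The instances.} Put
\[
a=\lfloor k/3\rfloor\ge k/5,\qquad m=\min(a,\lfloor n/2\rfloor)\ge\min(k,n)/5,\qquad b=\lfloor n/m\rfloor\ge2,
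\]
and fix disjoint intervals $G_1,\dots,G_m\subseteq[n]$ of $b$ integers each. An \emph{instance} consists of one chosen element from each $G_i$, padded with $a$ copies of $1$ and $k-m-a\ge a$ copies of $n$. Different choices give different multi-sets, and the padding ensures that $1/5\le p_S(y)\le4/5$ for all $y<n$.

Two instances are \emph{neighbors} if their choices differ in exactly one interval $G_i$. Their answer probabilities then agree outside $G_i$ and differ by at most $1/k$ inside it. Every instance has exactly
\[
N=m(b-1)\ge m(b+1)/3>n/3
\]
neighbors.

Choose an ordered pair $(S,S')$ of neighbors uniformly at random, and let $G_I$ be the interval in which they differ. Given $S$, the index $I$ is uniform in $[m]$. Given $S'$, the instance $S$ is uniform among the $N$ neighbors of $S'$.

Write $\Pr,\E$ for the experiment in which we choose this pair and run the algorithm on $S$, and $\Pr',\E'$ for the one in which we run it on $S'$ instead. An outcome records the pair, the algorithm's coins, and the answers $A_1,\dots,A_T$ to its queries $Y_1,\dots,Y_T$. With $p_j=p_S(Y_j)$ and $q_j=p_{S'}(Y_j)$, the log-likelihood ratio of the two experiments is
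\[
L=\sum_{j=1}^T\left(A_j\ln\frac{p_j}{q_j}+(1-A_j)\ln\frac{1-p_j}{1-q_j}\right).
\]
That is, $\E[fe^{-L}]=\E'[f]$ for every nonnegative function $f$ of the outcome. We bound $\E[L]$ from both sides.

\medskip\noindent\emph{Each query contributes little.} Condition on the pair and on everything before the $j$th answer. By $\ln z\le z-1$, the $j$th term of $L$ has mean
\[
p_j\ln\frac{p_j}{q_j}+(1-p_j)\ln\frac{1-p_j}{1-q_j}\le\frac{(p_j-q_j)^2}{q_j(1-q_j)}\le\frac7{k^2}\cdot\mathbf 1[Y_j\in G_I].
\]
The terms are bounded and $\E[T]<\infty$, so we may sum these bounds over $j$. A run on $S$ is independent of $I$, so each of its queries lies in $G_I$ with probability at most $1/m$. Hence
\begin{equation}\label{eq:up}
\E[L]\le\frac{7\,\E[T]}{mk^2}.
\end{equation}

\medskip\noindent\emph{The total must be large.} Let $W$ be the event that the output is $S$. Then $\Pr[W]\ge3/4$. In the second experiment, $W$ requires the algorithm to err. Given $S'$ and a run that errs, $S$ is still uniform among $N$ instances, so it equals the output with probability at most $1/N$. Hence $\Pr'[W]\le\de/N$.

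Put $\lambda=\ln(N/\de)\ge\ln4$. By Jensen's inequality,
\begin{equation}\label{eq:down}
\frac34\lambda-\E[L]\le\ln\E\big[e^{\lambda\mathbf 1_W-L}\big]=\ln\E'\big[e^{\lambda\mathbf 1_W}\big]\le\ln\Big(1+e^\lambda\frac{\de}{N}\Big)=\ln2\le\frac\lambda2.
\end{equation}
Thus $\E[L]\ge\lambda/4$, and \eqref{eq:up} gives $\E[T]\ge mk^2\lambda/28$. Finally, $m\ge\min(k,n)/5$, and $\lambda\ge\ln\frac n{3\de}\ge\frac13\ln\frac n\de$ because $n/\de\ge8$.
\end{proof}

\begin{remark}
For $3\le k\le n/2$, the bound also holds when the elements of $S$ are promised to be distinct. Pad with the $a$ smallest and the $k-m-a$ largest integers of $[n]$, and place intervals of size $b=\lfloor(n-k+m)/m\rfloor\ge2$ between them. Then $N>n/6$, queries outside the intervals contribute nothing to $L$, and the same proof applies.
\end{remark}

\subsection{The case $k\le2$}

\begin{lemma}\label{lem:small}
For every $k$, an algorithm with error $1/4$ makes at least $\frac14\lfloor\log_2n\rfloor$ queries in expectation on some input.
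\end{lemma}

\begin{proof}
Let $S$ consist of $k$ copies of a uniformly random element of $[n]$, and put $j=\lfloor\log_2n\rfloor-1$. Once the algorithm's coins are fixed, its runs with at most $j$ queries have at most $2^j\le n/2$ different outputs. So it is correct within $j$ queries with probability at most $1/2$. It must therefore make more than $j$ queries with probability at least $1/4$.
\end{proof}

\section{Optimal upper bounds}\label{sec:upper}

Throughout this section $0<\de\le1/4$. When $k\ge n$ we can afford to estimate every value of $p_S$, exactly as in \cite{BO}.

\begin{lemma}\label{lem:large}
The multi-set $S$ can be recovered with error $\de$ using $O(k^2n\log(n/\de))$ queries.
\end{lemma}

\begin{proof}
Query each $y\in[n]$ exactly $M=\lceil2k^2\ln(2n/\de)\rceil$ times. Hoeffding's inequality \cite{Hoeffding} says that the average of $M$ independent $\{0,1\}$-valued variables differs from its mean by $\ve$ or more with probability at most $2e^{-2M\ve^2}$. For $\ve=1/(2k)$ this is at most $\de/n$. So with probability at least $1-\de$, rounding each average to the nearest multiple of $1/k$ gives all the values $p_S(y)$, and these determine $S$.
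\end{proof}

\subsection{Algorithm}

For $k\le n$ we search for each $s_t$ separately. Fix $t$, and write $s=s_t$ and $\tau=(t-\frac12)/k$. Then
\begin{equation}\label{eq:gap}
p_S(y)\le\tau-\frac1{2k}\quad\text{for }y<s,\qquad p_S(y)\ge\tau+\frac1{2k}\quad\text{for }y\ge s.
\end{equation}
Give each $x\in[n]$ the weight $w(x)=1$, and repeat the following round $M$ times:
\begin{enumerate}
\item Find a weighted median $u$, so that each of $[1,u]$ and $[u,n]$ carries at least half of the total weight. Choose $y\in\{u-1,u\}$ by a fair coin.
\item If $y\ge1$, query $y$. On receiving $A$, multiply $w(x)$ by $e^{(A-\tau)/(4k)}$ for all $x\le y$.
\end{enumerate}
At the end, output an integer of largest weight.

\begin{theorem}\label{thm:alg}
For $k\le n$, running this search for $t=1,\dots,k$ with $M=\lceil64k^2\ln(nk/\de)\rceil$ recovers $S$ with error $\de$ using $O(k^3\log(n/\de))$ queries.
\end{theorem}

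The proof rests on the following bound for a single search.

\begin{lemma}\label{lem:search}
The search fails to output $s$ with probability at most $ne^{-M/(64k^2)}$.
\end{lemma}

\begin{proof}
We follow the quantity
\[
\Phi=\sum_{x\ne s}\frac{w(x)}{w(s)}.
\]
It starts at $n-1$, and it is at least $1$ at the end if the output is wrong. By Markov's inequality, it suffices to show that, given the current weights, a round multiplies $\Phi$ by at most $1-1/(64k^2)$ in expectation.

Say that $y$ \emph{separates} $x$ from $s$ if exactly one of $x$ and $s$ is at most $y$. If it does not, the ratio $w(x)/w(s)$ is unchanged. If it does, the ratio is multiplied by $e^Z$, where
\[
Z=\frac{A-\tau}{4k}\quad\text{if }x\le y<s,\qquad Z=\frac{\tau-A}{4k}\quad\text{if }s\le y<x.
\]
In both cases $|Z|\le1/(4k)$, and $\E[Z\mid y]\le-1/(8k^2)$ by \eqref{eq:gap}. Since $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\E[e^Z\mid y]\le1-\frac1{8k^2}+\frac1{16k^2}=1-\frac1{16k^2}.
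\]

Now consider the integers that are separated from $s$ by at least one of $u-1$ and $u$. They include all of $[u,n]$ if $s<u$, all of $[1,u]$ if $s>u$, and every $x\ne s$ if $s=u$. In each case they account for at least half of $\Phi$, and each of them is separated by $y$ with probability at least $1/2$. So the expected decrease of $\Phi$ is at least $\frac12\cdot\frac12\cdot\frac1{16k^2}\,\Phi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:search}, each of the $k$ searches fails with probability at most $\de/k$, so all succeed with probability at least $1-\de$. They make at most $kM$ queries in total, which is $O(k^3\log(n/\de))$ because $k\le n$.
\end{proof}

\begin{remark}
The extension to noisy comparisons noted in \cite{BO} also follows. Suppose that each answer is flipped independently with probability $\frac12-\gamma$, for a known constant $\gamma>0$. The lower bounds persist, since an algorithm could add this noise itself. The answer probabilities become $\frac12-\gamma+2\gamma p_S(y)$, so in Lemma~\ref{lem:large} we estimate them to within $\gamma/k$. In the search we replace $\tau$ by $\frac12-\gamma+2\gamma\tau$ and the step size $1/(4k)$ by $\gamma/(2k)$. Both upper bounds grow by a factor $O(\gamma^{-2})$.
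\end{remark}

\end{document}
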